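# Exact ground state and right-eigenstate order of a non-Hermitian superfluid with two-body loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two mean-field theories, one biorthogonal and one based on right eigenstates, give conflicting phase diagrams for fermions with a complex pairing interaction. We analyze the underlying reduced BCS Hamiltonian in the thermodynamic limit, with no decoupling. For any bounded density of states, we prove that no eigenstate has pair order inside an explicit disc of couplings. For a constant density of states we obtain the complete ground-state phase diagram, whose transition is first order. For the cubic lattice we prove superfluid and normal regions that locate the weak-coupling transition to within 6%. The exact superfluid eigenvalue equals the biorthogonal mean-field energy, and we express the pair order and momentum distribution of the exact right eigenstate in closed form. The no-order and normal regions persist for any strength of backscattering.

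*Introduction.*—Inelastic collisions turn an atomic Fermi superfluid into an open system. Between loss events it evolves under a non-Hermitian (NH) Hamiltonian with a complex interaction. Left and right eigenstates then differ, and the mean-field approximation becomes ambiguous.

Yamamoto *et al.* [1] built the order parameter from biorthogonal (LR) expectation values. They found that superfluidity breaks down at intermediate loss and reappears at strong loss. Li *et al.* [2] identified the breakdown line of that theory with a semicircle of Yang–Lee zeros. Liu, Lu, and Liu [3] used right eigenstates alone (RR), following Ref. [4]. Their numerical solutions continue through the breakdown window and have lower energy, so they judged the RR theory more suitable. Work on dynamics [5] and collective modes [6] is also variational or mean-field. For real coupling, BCS theory gives the exact energy density of the reduced Hamiltonian (see Ref. [7] for a recent proof). That argument needs the variational principle, and NH mean-field limits are known to fail in bosonic examples [8].

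In this work we decide the question for the reduced Hamiltonian by bounding its whole many-body spectrum and constructing eigenstates that attain the bounds. We use Richardson's solution [9] in its Wronskian form [10]. The one-cut large-$N$ solution at real coupling goes back to Gaudin and Richardson [11], and our limiting equation for the Bethe roots follows the theory of Heine–Stieltjes polynomials [12]. The main new ingredient is a reflection inequality that holds for every eigenstate at complex coupling. Proofs are in the Supplemental Materials.

*Model and the complex gap equation.*—Both mean-field theories retain only zero-momentum pairing, so both are decouplings of

$$H=\sum_{k\sigma}\xi_k c^\dagger_{k\sigma}c_{k\sigma}-\frac UN B^\dagger B,\qquad B=\sum_k c_{-k\downarrow}c_{k\uparrow}. \tag{1}$$

Here $U=U_0+i\gamma/2$ with $U_0,\gamma>0$, and we write $\kappa=1/U$. The number $N$ of levels is even and $|\xi_k|\le W$. The level distribution converges to an even, normalized density of states (DOS) $\rho(\xi)\le\rho_m$. For the cubic lattice with unit hopping, $W=6$ and we may take $\rho_m=0.1447$.

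Let $e$ be an eigenvalue of $H/N$, and let $P=\langle B^\dagger B\rangle/N^2$ be the pair order of a normalized right eigenvector. The expectation value of Eq. (1) gives

$$\operatorname{Im}e=-\tfrac{\gamma}{2}P,\qquad \operatorname{Re}e\ge e_F-U_0P-o(1), \tag{2}$$

where $e_F=-\int\rho\,|\xi|\,d\xi$ is the Fermi-sea energy. As in Refs. [1,3], the ground state is an eigenstate of lowest $\operatorname{Re}e$. We denote its eigenvalue by $e_0$. All results hold both at half filling and on the full Fock space.

Put $E(z)=\Delta\sqrt{1+z^2/\Delta^2}$, with the principal root. The LR gap equation and energy [1] are

$$\kappa=\int\frac{\rho(\xi)\,d\xi}{2E(\xi)},\qquad e_S=\kappa\Delta^2-\int\rho(\xi)E(\xi)\,d\xi . \tag{3}$$

We write $\Delta=\delta e^{i\theta}$ and $\chi=-\operatorname{Im}\operatorname{arcsinh}(W/\Delta)$, so that $\theta+\chi=\arg[E(W)-W]$.

*Exact results in the thermodynamic limit.*—The first theorem needs no assumption on the shape of the DOS.

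**Theorem 1.** (a) Suppose that

$$\frac{\gamma/2}{U_0^2+\gamma^2/4}\ge\frac{\pi\rho_m}{2}. \tag{4}$$

Then $P\to0$ as $N\to\infty$, uniformly over all eigenstates.

(b) If Eq. (4) holds, or if $\operatorname{Re}\exp[2/(\rho_mU)]<1$, then $e_0\to e_F$ and the ground state has $P\to0$.

For the superfluid side, define

$$\beta=\begin{cases}\chi & \text{if }\rho\text{ is nonincreasing in }|\xi|,\\ 1.08\,\chi & \text{for the cubic lattice},\\ 3\theta & \text{for any }\rho .\end{cases} \tag{5}$$

**Theorem 2.** Let $\Delta$ solve Eq. (3) with $0<\theta<\pi/2$ and $\beta<\pi/2$.

(a) There are half-filled eigenstates with $e\to e_S$.

(b) Every other limit point $e$ of eigenvalues lies in the wedge $|\arg(e-e_S)-\theta|\le\beta$.

(c) In particular, $e_0\to e_S$ whenever $\theta+\beta<\pi/2$.

For a nonincreasing DOS we have $\beta=\chi\le\theta$. Every LR solution, stable or metastable, is then a limit of exact eigenvalues. By (b) and Eq. (2), the corresponding states have the largest limiting pair order in the spectrum.

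For the constant DOS $\rho=1/(2W)$, the two theorems meet. Here $\Delta=W/\sinh(2W/U)$, and this solution exists exactly when Eq. (4) fails. Moreover,

$$e_S-e_F=-\tfrac12[E(W)-W]=-\frac{W}{e^{4W/U}-1}.$$

Thus $\theta+\chi<\pi/2$ is equivalent to $\operatorname{Re}e^{4W/U}>1$.

**Corollary.** For a constant DOS, the ground state is superfluid, with $e_0\to-\frac W2\coth(2W/U)$, in the region

$$\frac{2W\gamma}{|U|^2}<\frac\pi2,\qquad e^{4WU_0/|U|^2}\cos\frac{2W\gamma}{|U|^2}>1. \tag{6}$$

Outside the closure of this region it is normal, with $e_0\to-W/2$. Across the boundary, $P$ jumps by $(2W/\gamma)\cot(2W\gamma/|U|^2)$. Eigenstates with pair order exist if and only if Eq. (4) fails.

The semicircle of Ref. [2] is therefore the exact boundary for the existence of superfluid eigenstates. The ground-state transition is the separate line given by Eq. (6).

On the cubic lattice the two theorems leave a region undecided, but it is narrow at weak coupling. Let $U_0\to0$ with $\gamma=cU_0^2$. Since $\kappa=\rho(0)\ln(1/\Delta)+\text{const}+o(1)$, both $\theta$ and $\chi$ tend to $c/[2\rho(0)]$. The ground state is then

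$$\text{superfluid for }c<0.215,\qquad\text{normal for }c>0.228. \tag{7}$$

*Right-eigenstate observables and the two mean-field theories.*—Although the eigenvalue is the LR one, it also determines ordinary expectation values in the right eigenvector.

**Theorem 3.** In the eigenstates constructed for Theorem 2(a),

$$P\to-\frac{2}{\gamma}\operatorname{Im}e_S . \tag{8}$$

Their occupation per spin converges, after integration against any continuous function of energy, to

$$n(\xi)=\frac12-\frac{\xi}{4\operatorname{Im}\kappa}\operatorname{Im}\int\frac{\rho(\xi')\,d\xi'}{E(\xi')\,[E(\xi)+E(\xi')]} . \tag{9}$$

Equation (8) holds for any eigenstates with $e\to e_S$, including the superfluid ground state. Since $de_S/dU=-(\Delta/U)^2$, it reduces to the BCS value as $\gamma\to0$.

These results answer the two arguments of Ref. [3] for the RR decoupling. The first was that RR solutions exist at all loss rates. At the coupling used there, $U_0=1.8$ on the cubic lattice, Theorem 1(a) shows that no eigenstate has pair order for $1.88\le\gamma\le6.92$. Theorem 1(b) shows that the ground state is normal for all $\gamma\ge0.78$. The breakdown is thus a property of Eq. (1), and the RR solution in that window describes none of its eigenstates.

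The second argument was the lower condensation energy. The RR energy is an expectation value of $H$ in a product state. For a nonnormal operator, such a value need not lie in the convex hull of the spectrum. In the region of Theorem 2(c), any energy with real part below $\operatorname{Re}e_S$ lies below all eigenvalues by an extensive amount.

*Backscattering.*—Reference [3] also adds the term $\Gamma\sum_{k>0,\sigma}(c^\dagger_{k\sigma}c_{-k\sigma}+\text{h.c.})$. In the basis of real standing waves, $B$ keeps its form and the levels become $\xi_k\pm\Gamma$. The model is again Eq. (1), with DOS $\frac12[\rho(\xi-\Gamma)+\rho(\xi+\Gamma)]\le\rho_m$. The regions of Theorem 1, including the intervals just quoted, therefore apply for every $\Gamma$. By the last line of Eq. (5), an LR solution gives the exact ground-state energy whenever $\arg\Delta<\pi/8$.

*Summary.*—In the regions covered here, the LR gap equation gives an exact eigenvalue of the reduced BCS Hamiltonian, and Eqs. (8) and (9) give the right-eigenstate observables. The phase diagram is complete for a constant DOS. For the cubic lattice we bracket the transition but do not determine it exactly, and the bracket widens at strong coupling. We make no claim about the full Hubbard interaction or about dynamics with quantum jumps.

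---

# Supplemental Materials

Unless stated otherwise, $\kappa$ is any nonzero complex number. We write $V_\nu(z)=\int\ln|z-x|\,d\nu(x)$ and use standard potential theory [13]. "The band" means $[-W,W]$.

## I. The Bethe roots at large $N$

### A. Exact equations

Singly occupied levels are blocked: each contributes its energy and otherwise decouples. The other levels carry pseudospins $\mathbf S_j$. With $j$ running over unblocked levels, define

$$\Pi(z)=\prod_j(z-\xi_j),\qquad \mathbf L(z)=\kappa\hat{\mathbf z}-\frac1N\sum_j\frac{\mathbf S_j}{z-\xi_j}.$$

The operators $\mathbf L(z)^2$ commute with one another. Their expansion at infinity contains the pair number and $H$.

We use the $\mathfrak{gl}_2$ case of the theorem of Ref. [10]. For distinct $\xi_j$, the joint eigenvectors with $M$ pairs, up to scale, correspond bijectively to pairs of monic polynomials $Q,\tilde Q$ with $\deg Q=M$ and

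$$Q\tilde Q+\frac{Q\tilde Q'-Q'\tilde Q}{2N\kappa}=\Pi . \tag{S1}$$

The eigenvalue of $\mathbf L(z)^2$ is

$$t_N=y_N^2-\frac{y_N'}N=\tilde y_N^2-\frac{\tilde y_N'}N, \tag{S2}$$

where

$$y_N=\kappa+\frac{\Pi'}{2N\Pi}-\frac{Q'}{NQ},\qquad \tilde y_N=-\kappa+\frac{\Pi'}{2N\Pi}-\frac{\tilde Q'}{N\tilde Q}.$$

The energy is twice the sum of the zeros of $Q$, plus the energies of the blocked levels.

The polynomial map $(\kappa^{-1},Q,\tilde Q)\mapsto(\kappa^{-1},\Pi)$ is finite, because its part of highest degree in the zeros is the product $Q\tilde Q$. It is therefore proper and open, and solutions can be followed continuously along any path of parameters. Taking limits covers degenerate levels: every eigenvalue of $H$ comes from a solution of Eq. (S1), and every solution has a joint eigenvector. The operator norm gives

$$|t_N-\kappa^2|\le|\kappa|A_N+A_N^2,\qquad A_N=\frac1N\sum_j|z-\xi_j|^{-1}. \tag{S3}$$

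The zeros of $Q$ and $\tilde Q$ are bounded uniformly in $N$. To see this, choose $R_0>W$ so that $|t_N/\kappa^2-1|\le1/4$ for $|z|\ge R_0$. Along a line $dz/ds=-e^{i\phi}/(N\kappa)$ with $\phi=\pm\pi/4$, the function $q=y_N/\kappa$ obeys

$$dq/ds=-e^{i\phi}(q^2-t_N/\kappa^2).$$

On the circle $|q-1|=1/2$,

$$\frac12\frac{d}{ds}|q-1|^2\le-\frac{\sqrt2}4+\frac18+\frac18<0 .$$

Since $q=1$ at infinity, it stays inside this circle and has no pole. Every point with $|z|>2R_0$ is reached by one of these two half-lines without entering $|z|<R_0$. The same argument applies to $\tilde Q$.

### B. The limit

Take any sequence of eigenstates with $N\to\infty$, allowing the parameters to converge as well. Along a subsequence, the counting measures (divided by $N$) of the unblocked levels and of the zeros of $Q,\tilde Q$ converge to $\rho_u\le\rho$, $\sigma$, and $\tilde\sigma$. Also $t_N\to t$ off the band, and the eigenvalue of $H/N$ converges to some $e$. Put

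$$u=\operatorname{Re}\kappa z+\tfrac12V_{\rho_u}-V_\sigma,\qquad \tilde u=-\operatorname{Re}\kappa z+\tfrac12V_{\rho_u}-V_{\tilde\sigma},$$

and $y=2\partial_zu$, $\tilde y=2\partial_z\tilde u$. The finite-$N$ versions of these functions converge in $L^1_{\rm loc}$, and almost everywhere along a further subsequence. Three facts follow.

**(F1)** *We have $y^2=\tilde y^2=t$ almost everywhere, and $u,\tilde u$ are continuous.*

The integral of $|y_N'/N|^{3/4}$ over a disc is $O(N^{-1/2})$, so Eq. (S2) gives the first claim. Since $\rho$ is bounded, Eq. (S3) shows that $y$ and $\tilde y$ grow at most logarithmically near the real axis. The gradients of $u,\tilde u$ thus lie in every $L^p_{\rm loc}$ with $p<\infty$, which gives continuity.

**(F2)** *We have $u+\tilde u\le0$, and $u-\tilde u$ is locally constant where $u+\tilde u<0$.*

Equation (S1) implies $|y_N-\tilde y_N|=2|\kappa|e^{N(u_N+\tilde u_N)}$. The left side has a finite limit almost everywhere, so $u+\tilde u\le0$. Where $u+\tilde u<0$, this limit is zero.

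**(F3)** *Near infinity, for some real $m$ that vanishes at half filling,*

$$u=-\tilde u=\operatorname{Re}\Big(\kappa z+\frac e{2z}\Big)+m\ln|z|+O(|z|^{-2}).$$

The expansion follows from $e=2\int x\,d\sigma-\int\xi\,d\rho_u$. The equality $u=-\tilde u$ follows from (F2), since $y-\tilde y\to2\kappa\ne0$.

## II. A reflection inequality

Fix an angle $\theta$ and put $\zeta=ze^{-i\theta}$. Let $\Lambda$ be the line $\operatorname{Re}\zeta=0$, let $\mathbb C_\pm=\{\pm\operatorname{Re}\zeta>0\}$, and let $z^\sharp$ be the mirror image of $z$ in $\Lambda$.

**Lemma 1.** Let $b(z)=b(z^\sharp)$ be a continuous real function with the following properties:

1. $b\le0$ on $\Lambda$.
2. The function $v(z)=b(z)-\frac12[V_\rho(z)+V_\rho(z^\sharp)]$ is subharmonic on $\mathbb C$.
3. For some $e_*$, at infinity in $\overline{\mathbb C}_+$,
$$b=\operatorname{Re}\kappa(z-z^\sharp)+\operatorname{Re}(e_*e^{-i\theta})\operatorname{Re}\zeta^{-1}+O(|z|^{-2}).$$

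Then every limit of eigenstates satisfies $\operatorname{Re}[(e-e_*)e^{-i\theta}]\ge0$. Equality implies $\sigma(\mathbb C_+)=\tilde\sigma(\mathbb C_-)=0$ and $u+\tilde u=b$ on $\Lambda$.

*Proof.* Define $D(z)=u(z)+\tilde u(z^\sharp)-b(z)$ on $\overline{\mathbb C}_+$, and extend it symmetrically across $\Lambda$. Both $u-\frac12V_\rho$ and $\tilde u-\frac12V_\rho$ are superharmonic. By property 2, $D$ is therefore superharmonic off $\Lambda$. By (F3) and property 3,

$$D=\operatorname{Re}[(e-e_*)e^{-i\theta}]\,|\operatorname{Re}\zeta^{-1}|+O(|z|^{-2}). \tag{S4}$$

Suppose that $D$ has a negative minimum. At a minimum point on $\Lambda$ we have $u+\tilde u=D+b<0$. By (F2), near that point $D=u(z)+u(z^\sharp)-b(z)+\text{const}$, which is superharmonic across $\Lambda$. Hence $D$ is superharmonic near every minimum point, and the set of minimum points is both open and closed. This contradicts $D\to0$ at infinity. Thus $D\ge0$, and Eq. (S4) gives the inequality.

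A nonzero, nonnegative superharmonic function on a half-plane dominates a multiple of a Green function at large distance. It therefore cannot be $O(|z|^{-2})$. Equality thus forces $D\equiv0$. The remaining claims follow from the Laplacian of $D$ in $\mathbb C_+$ and from its values on $\Lambda$. ∎

We now build $b$ from an LR solution. Let $\cos\theta\ne0$, let $\kappa(\Delta)$ denote the integral in the gap equation (3), and put

$$a(r)=\operatorname{Re}\big[e^{i\theta}\kappa(re^{i\theta})\big]>0 .$$

The condition we need, verified in Sec. V, is

$$a(r)>a(\delta)\ \text{ for }0<r<\delta,\qquad a'(r)<0\ \text{ for }r\ge\delta. \tag{M}$$

The function $E(z)$ is analytic except on the two *rays* $\{z\in\Lambda:|z|\ge\delta\}$. We call the rest of $\Lambda$ the *segment*. Define

$$\begin{aligned}u_*(z)&=\operatorname{Re}\kappa E(z)+\frac14\int\rho\,\ln\left|\frac{E(z)-E(\xi)}{E(z)+E(\xi)}\right|d\xi\\&=\operatorname{Re}\kappa E(z)+\frac12V_\rho(z)-\frac12\int\rho\,\ln|E(z)+E(\xi)|\,d\xi .\end{aligned}$$

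Differentiation gives $2\partial_zu_*=EF$, where

$$F(z)=\int\frac{\rho(\xi)\,d\xi}{2E(\xi)(z-\xi)} .$$

We set $t_*=E^2F^2$.

**Lemma 2.** If (M) holds, then $b(z)=u_*(z)+u_*(z^\sharp)$ satisfies the hypotheses of Lemma 1 with $e_*=e_S$. Consequently

$$\operatorname{Re}[(e-e_S)/\Delta]\ge0 . \tag{S5}$$

Moreover, $u_*<0$ on the segment and $F\ne0$ on the rays.

*Proof.* Property 3 follows from $E=\pm(z+\Delta^2/2z+\cdots)$ in $\mathbb C_\pm$. Since $u_*$ is odd in $E(z)$, the function $b$ is continuous and vanishes on the rays.

Write $E(z)=e^{i\theta}X$ with $X=\sqrt{\delta^2+\zeta^2}$, and $E(\xi)=e^{i\theta}X_\xi$. Then

$$v=2a(\delta)\operatorname{Re}X-\frac12\int\rho\,\big(\ln|X+X_\xi|+\ln|\bar X+X_\xi|\big)\,d\xi .$$

Vary $\delta$ at fixed $\theta$, keeping $\kappa=\kappa(\Delta)$. We have $\partial_\delta\ln(X+X_\xi)=\delta/(XX_\xi)$ and $2a=\int\rho\operatorname{Re}X_\xi^{-1}d\xi$. All terms but one cancel, leaving

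$$\partial_\delta v=2a'(\delta)\operatorname{Re}\sqrt{\delta^2+\zeta^2}. \tag{S6}$$

For any $R>\delta$, therefore,

$$v_\delta=v_R+2\int_\delta^R|a'(r)|\operatorname{Re}\sqrt{r^2+\zeta^2}\,dr .$$

Here $v_R$ is harmonic for $|\zeta|<R$ and the integrand is subharmonic, which proves property 2. The formula also shows that $b$ has a strictly positive normal derivative on the open rays, so $F\neq0$ there. At the endpoints, $F(\pm i\Delta)=\mp\frac{i\Delta}{2}\int\rho E^{-3}d\xi$. This is nonzero because

$$\operatorname{Re}\int\rho\,(\Delta/E)^3\,d\xi=-2\delta^2a'(\delta)>0. \tag{S7}$$

Finally, take $\zeta=ix$ with $0<|x|<\delta$. Integrate Eq. (S6) from $|x|$, where $b=0$, and then integrate by parts:

$$b=2u_*=-2\int_{|x|}^\delta\frac{r\,[a(r)-a(\delta)]}{\sqrt{r^2-x^2}}\,dr<0 .$$

Letting $x\to0$ gives strict negativity at the origin too. This proves property 1. ∎

## III. Construction of exact eigenstates

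### A. The normal state

**Lemma 3.** If $\operatorname{Im}\kappa\ne0$, there are half-filled eigenstates with $e\to e_F$.

*Proof.* Block the levels with $|\xi|<\ell$. Block $o(N)$ more if needed, so that equally many positive and negative levels remain. Replace $\kappa$ by $\kappa/\tau$. At $\tau=0$, Eq. (S1) has the solution

$$Q=\prod_{\xi_j<0}(z-\xi_j),\qquad \tilde Q=\prod_{\xi_j>0}(z-\xi_j).$$

Follow it continuously to $\tau=1$, and put

$$y_F(z)=\frac\kappa\tau+\frac12\int_{|\xi|>\ell}\frac{\rho\operatorname{sgn}\xi}{z-\xi}\,d\xi,\qquad d_N(\tau)=\sup_{z\in i\mathbb R}\left|\frac{t_N}{y_F^2}-1\right| .$$

On the imaginary axis the integral is real and bounded. Hence $|\operatorname{Im}y_F|\ge c|y_F|$ there, with $c>0$ independent of $\tau$. The ratio $q=y_N/y_F$ obeys

$$q'=Ny_F\,(q^2-t_N/y_F^2)-q\,y_F'/y_F .$$

Suppose $d_N\le\eta$, with $\eta$ small and $N$ large. As in Sec. I A, a small disc around $q=1$ is then trapping in one direction along the axis. The same holds for $-\tilde y_N/y_F$ in the opposite direction. So no zero of $Q$ or $\tilde Q$ can cross the imaginary axis while $d_N\le\eta$.

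By Eq. (S3), $d_N=O(\tau)$ uniformly in $N$. Suppose $d_N$ first reaches $\eta$ at some $\tau_N$, for arbitrarily large $N$, and pass to a limit. Then $t\neq0$ near the imaginary axis. Therefore $y$ on the right half-plane and $-\tilde y$ on the left join analytically across it. The joined function has the same singular part as $y_F$ and the same value at infinity, so it equals $y_F$. This gives $d_N(\tau_N)\to0$, a contradiction.

The same joining argument now applies at $\tau=1$ and gives $e\to-\int_{|\xi|>\ell}\rho|\xi|\,d\xi$. A diagonal sequence with $\ell\to0$ completes the proof. ∎

### B. The superfluid state

**Lemma 4.** If (M) holds, there are half-filled eigenstates without blocked levels for which $t_N\to t_*$ and $e\to e_S$.

*Proof.* Keep $\Delta$ fixed and rescale the levels to $\tau\xi_j$, with $0\le\tau\le1$. Define $\kappa$, $F$, $u_*$ and $t_*$ with the rescaled DOS $\rho_\tau$. The rescaling is equivalent to replacing $\delta$ by $\delta/\tau$, so (M) persists. It also holds at $\tau=0$, where $a(r)=1/(2r)$.

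Remove a piece of length $\ell$ from each end of the segment. Let $\mathcal T$ be the open $2\ell'$-neighborhood of what remains, with $\ell'\ll\ell$. Put

$$\mathcal R=\{\operatorname{Re}\zeta>\ell'\}\cup\mathcal T,\qquad \mathcal K=\mathbb C\setminus[\mathcal R\cup(-\mathcal R)] .$$

The set $\mathcal K$ is a thin neighborhood of the rays. By Lemma 2, compactness in $\tau$, and $zF\to\kappa$, we can choose $\ell,\ell'$ so that $F\ne0$ on $\mathcal K$ and $u_*<0$ on $\overline{\mathcal T}$ for all $\tau$.

Call a half-filled solution of Eq. (S1) *admissible* if

- $Q$ has no zero in $\mathcal R$;
- $\tilde Q$ has no zero in $-\mathcal R$;
- $\max_{|z|=2W}|t_N-t_*|\le\eta$.

*Step 1: an admissible solution at $\tau=0$.* Let $Q/\tilde Q$ be proportional to the diagonal Padé approximant of $e^{Nz/\Delta}$ of degree $N/2$. This solves Eq. (S1) with $\Pi=z^N$, and

$$t_N=\kappa^2+\frac{N+2}{4Nz^2}\to t_* .$$

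By Ref. [14], with $w=z/\Delta$, the zeros of $Q$ accumulate only on the arc

$$\left|\frac{w\,e^{\sqrt{1+w^2}}}{1+\sqrt{1+w^2}}\right|=1,\qquad|w|\le1,\quad\operatorname{Re}w\le0 .$$

This arc lies in $\{u_*=0\}\cap\overline{\mathbb C}_-$, so it avoids $\overline{\mathcal R}$. Since $\tilde Q(z)=\pm Q(-z)$, the solution is admissible for large $N$.

*Step 2: for small $\eta$, every limit of admissible solutions has $t=t_*$.* By Eq. (S3) and normal families, a small $\eta$ makes $t$ close to $t_*$ away from the band. It likewise makes $y$ close to $EF$ on $\mathcal R$, and $\tilde y$ close to $EF$ on $-\mathcal R$, away from the band. The signs are fixed at infinity. Since $y^2=\tilde y^2$, it follows that $y=\tilde y$ on $\mathcal T$.

By Rouché's theorem, $t$ has exactly two zeros $\mu\pm i\Delta_1$ in $\mathcal K$, close to $\pm i\Delta$. Let $E_1$ be the branch of $\sqrt{(z-\mu)^2+\Delta_1^2}$ close to $E$. Define $\Phi=y/E_1$ on $\mathcal R$ and $\Phi=\tilde y/E_1$ on $-\mathcal R$. This function extends analytically through $\mathcal K$, as the root of $t/E_1^2$ close to $F$.

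Each point of the band lies in $\mathcal R$ or in $-\mathcal R$, where the only singularity of $y$ or $\tilde y$, respectively, comes from the levels. Liouville's theorem therefore gives

$$\Phi(z)=\int\frac{d\rho_\tau(\xi)}{2E_1(\xi)(z-\xi)} .$$

Comparing with $y=\kappa+O(z^{-2})$ yields

$$\int\frac{d\rho_\tau}{2E_1}=\kappa,\qquad\int\frac{(\xi-\mu)\,d\rho_\tau}{E_1}=0 .$$

At the solution $(\Delta_1^2,\mu)=(\Delta^2,0)$, the Jacobian of this system is diagonal. Both entries are nonzero multiples of $\int E^{-3}d\rho_\tau$, which is nonzero by Eq. (S7). The solution is therefore locally unique, uniformly in $\tau$. Hence $t=t_*$ and $e=e_S$.

*Step 3: for large $N$, an admissible $Q$ has no zero on $\partial\mathcal R$.* Otherwise there are zeros $z_N\to z_0\in\partial\mathcal R$. By Step 2, the equality case of Lemma 1 applies to the limit. (If $\tau\to0$, the limiting DOS is a point mass. The proof is unchanged, because $\sigma$ and $\tilde\sigma$ vanish near $0$ and the singular terms cancel in $D$.)

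Together with $t=t_*$, the equality case gives $u=u_*$ on $\mathbb C_+$ and $\tilde u=u_*$ on $\mathbb C_-$. Since $u_*<0$ on $\overline{\mathcal T}$, (F2) extends the equality $u=\tilde u$ from the segment to a neighborhood of $\overline{\mathcal T}$. There, $u=\tilde u=u_*$. In particular, $z_0\notin\operatorname{supp}\sigma$. There are two cases.

If $z_0\in\mathcal K$, then $t_*(z_0)\ne0$. The function $\psi=Qe^{-N\kappa z}/\sqrt\Pi$ solves $\psi''=N^2t_N\psi$ and vanishes at $z_N$. The Liouville–Green approximation [15] then gives, near $z_0$,

$$u=\text{const}-\Big|\operatorname{Re}\int_{z_0}^z\sqrt{t_*}\,dz\Big| .$$

This puts $z_0$ in $\operatorname{supp}\sigma$, a contradiction.

Otherwise $z_0\in\overline{\mathcal T}\cap(-\mathcal R)$, and $f_N=e^{-2N\kappa z}Q/\tilde Q$ is holomorphic near $z_0$. By Eq. (S1),

$$|f_N|=e^{N(\tilde u_N-u_N)},\qquad |f_N'|=2N|\kappa|\,e^{2N\tilde u_N}.$$

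Near $z_0$, the function $\tilde u_N$ is subharmonic with a negative limit, so $f_N'$ is exponentially small on a fixed disc. Since $f_N(z_N)=0$, so is $f_N$. This contradicts $\tilde u_N-u_N\to0$ in $L^1$ on that disc.

The same argument excludes zeros of $\tilde Q$ on $\partial(-\mathcal R)$.

*Conclusion.* Follow the solution of Step 1 continuously in $\tau$. The set of admissible $\tau$ is closed. By Steps 2 and 3 it is also open for large $N$, so it contains $\tau=1$. Step 2 then gives the lemma. ∎

## IV. Proofs of the theorems

We use the following standard fact. Let $H$ depend holomorphically on a parameter, and take the real part of a holomorphic function of that parameter and an eigenvalue. Its maximum over the spectrum is subharmonic in the parameter. Indeed it is continuous, and away from isolated branch points it is a maximum of harmonic functions.

**Theorem 1(a).** Let $k=-\operatorname{Im}\kappa\ge\pi\rho_m/2$. Apply Lemma 1 with $\theta=\pi/2$, $b=2k|\operatorname{Im}z|$ and $e_*=0$. Property 2 holds because $\nabla^2v$ is the line density $4k-2\pi\rho\ge0$ on the real axis. Hence $\operatorname{Im}e\ge0$ for every limit, and Eq. (2) forces $P\to0$. This argument holds for either sign of $U_0$.

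**Theorem 1(b).** If Eq. (4) holds, combine part (a), Eq. (2) and Lemma 3. Otherwise $\kappa$ lies in the strip $-\pi\rho_m/2<\operatorname{Im}\kappa<0$. For $\eta>0$, define on this strip

$$\varphi_N(\kappa)=\max_e\big[\pi-\arg(e_F-e-\eta+i\eta^2)\big].$$

Since $\operatorname{Im}e\le0$, this function is subharmonic with values in $[0,\pi]$.

On the negative real axis, $H$ is Hermitian and repulsive. On the lower edge of the strip, part (a) and Eq. (2) apply. On both boundary pieces, all limits $e$ are real and at least $e_F$, so $\limsup\varphi_N\le\eta$ there. The Poisson inequality and Fatou's lemma give $\limsup\varphi_N\le\pi\omega+\eta$, where $\omega$ is the harmonic measure of the positive real axis. Letting $\eta\to0$, every limit $e\ne e_F$ satisfies

$$-\pi\omega\le\arg(e-e_F)\le0 .$$

The map $Z=e^{2\kappa/\rho_m}$ sends the strip to the lower half-plane and the positive real axis to $(1,\infty)$. Thus $\omega<1/2$ exactly when $\operatorname{Re}Z<1$. In that case every limit other than $e_F$ has a larger real part, and $e_F$ is attained by Lemma 3. Equation (2) then gives $P\to0$. ∎

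**Theorem 2.** In the three cases of Eq. (5), let $\mathcal D$ be the set of $\Delta$ with

$$|\chi|<\pi/2,\qquad|\chi|<\pi/2.16,\qquad|\theta|<\pi/6,$$

respectively. The first two are punctured strips in the variable $\operatorname{arcsinh}(W/\Delta)$, and the third is a sector. Section V shows that (M) holds on $\mathcal D$ off the imaginary axis. Part (a) is then Lemma 4.

For (b), set $\kappa=\kappa(\Delta)$. The functions $\max_e\operatorname{Re}[(e_S-e)/\Delta]$ are subharmonic and locally uniformly bounded on $\mathcal D$. By Eq. (S5), their upper limit is nonpositive almost everywhere. The submean inequality and Fatou's lemma make this bound uniform on compact sets. Hence, for $\eta>0$ and large $N$, the function

$$\max_e\big|\arg[\eta+(e-e_S)/\Delta]\big|$$

is subharmonic and smaller than $\pi/2$ on any given compact subset of $\mathcal D$. It vanishes for real $\Delta$, where $H$ is Hermitian.

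Exhaust the upper half of $\mathcal D$ and apply the two-constants theorem. The upper limit of this function is at most $\pi/2$ times the harmonic measure of the nonreal boundary. That product is $\chi$, $1.08\chi$, or $3\theta$ in the three cases, that is, $\beta$. Letting $\eta\to0$ proves (b).

If $\theta+\beta<\pi/2$, every point of the wedge other than $e_S$ has a larger real part. Together with (a), this proves (c). ∎

**Theorem 3.** Equation (8) follows from Eq. (2). For real $z$ outside the band, the operators $\sum_j\mathbf S_j/(z-\xi_j)$ are Hermitian. The expectation value of $\mathbf L(z)^2$ in a normalized joint eigenvector therefore gives

$$\operatorname{Im}(t_N-\kappa^2)=-2\operatorname{Im}\kappa\;\frac1N\sum_j\frac{\langle S^z_j\rangle}{z-\xi_j}.$$

Put $G(z)=\int\rho\,(z-\xi)^{-1}d\xi$. Then $EF=G/2+\phi$, where

$$\phi(z)=z\int\frac{\rho(\xi')\,d\xi'}{2E(\xi')[E(z)+E(\xi')]}$$

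is analytic near the band. The function $t_*-G^2/4-\int\rho(\xi)\phi(\xi)(z-\xi)^{-1}d\xi$ is thus entire, and it equals its limit $\kappa^2$ at infinity.

For real $z$ outside the band, $G$ is real. By uniqueness of Cauchy transforms, $\langle S^z\rangle$ converges weakly to $-\operatorname{Im}\phi(\xi)/(2\operatorname{Im}\kappa)$. Since $n=\frac12+\langle S^z\rangle$, this is Eq. (9). ∎

## V. Verification of condition (M)

Condition (M) depends on $\theta$ only through $\cos2\theta$, so we take $0\le\theta<\pi/2$. Put

$$g(s)=\operatorname{Re}(1+s^2e^{-2i\theta})^{-1/2}>0,\qquad h(s)=s\,g(s).$$

Then, with the second integral in the Stieltjes sense,

$$a(r)=\int_0^\infty\rho(rs)g(s)\,ds,\qquad r\,a'(r)=\int_0^\infty h(\xi/r)\,d\rho(\xi). \tag{S8}$$

**Nonincreasing DOS.** Equation (S8) gives $a'<0$ for all $r$.

**Arbitrary DOS.** We have $|\arg(\Delta/E(\xi))|\le\theta$. For $\theta<\pi/6$, the identity in Eq. (S7) then gives $a'<0$ for all $r$.

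**Cubic lattice.** This DOS is not monotonic, so we first record its shape. Start from

$$\rho(\xi)=\frac1{2\pi}\int_0^\infty J_0(x)^3\cos(\xi x/2)\,dx .$$

Splitting $J_0$ into Hankel functions and rotating the contours gives

$$\rho(\xi)=\frac{2}{\pi^4}\int_0^\infty K_0(x)^3\cosh(\xi x/2)\,dx\qquad(|\xi|\le2).$$

So $\rho$ increases on $[0,2]$. The known values are $2\pi\rho(0)=0.89644\ldots$ and $2\pi\rho(2)=0.90917\ldots$ [16]. Hence $0.1426<\rho(0)<\rho(2)<0.1447$.

Also, $\rho(\xi)$ is the average over $k$ of $\rho_2(\xi-2\cos k)$. Here $\rho_2(x)=K(\sqrt{1-x^2/16})/(2\pi^2)$ for $|x|<4$ is the square-lattice DOS, which decreases in $|x|$. So $\rho$ is nonincreasing on $[2,6]$. The bound $K\le\pi/(2\sqrt{k'})$, with $k'$ the complementary modulus, gives

$$\rho(3)\le\tfrac23\rho_2(1)\le\frac1{3\pi}<0.107 .$$

*Case $\delta<5$.* For $|\chi|<\pi/2.16$, the definition of $\chi$ gives

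$$\cos\theta\ge\cos\chi\,\sqrt{1-\delta^2/36}>0.061 .$$

The number $1+s^2e^{-2i\theta}$ has modulus between $(1+s^2)\cos\theta$ and $1+s^2$, and argument at most $2\theta$ in absolute value. Therefore

$$h_0\cos\theta\le h\le h_0/\sqrt{\cos\theta},\qquad h_0(s)=s/\sqrt{1+s^2}.$$

Since $h_0$ is increasing, Eq. (S8) gives, for all $r$,

$$r\,a'(r)\le h_0(2/r)\left[\frac{0.0021}{\sqrt{\cos\theta}}-0.1426\cos\theta\right]<0 .$$

*Case $\delta\ge5$, any $\theta$.* The representation $(1+w)^{-1/2}=\frac2\pi\int_0^{\pi/2}(1+w\sin^2x)^{-1}dx$ implies

$$(1+s^2)^{-1/2}\le g(s)\le(1-s^2)^{-1/2}\qquad(s<1).$$

For $r\ge3$, this gives $h(\xi/r)\le1.35\,(2/r)$ on $[0,2]$ and $h(\xi/r)\ge0.7\,(2/r)$ on $[2,3]$. Hence

$$r\,a'(r)\le\frac2r\,(1.35\times0.0021-0.7\times0.035)<0 .$$

For $r\le3$, consider the difference $\rho(rs)-\rho(5s)$. It is at least $-0.0021$ for all $s$, nonnegative for $s\ge3/5$, and at least $0.035$ for $3/5\le s\le2/3$. Hence

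$$a(r)-a(5)\ge\frac{0.035\times0.83}{15}-0.0021\arcsin\frac35>0 .$$

These two estimates give (M) for every $\delta\ge5$. ∎
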